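\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\kk{{\bar{k}}}
\def\OO{{\mathcal O}}
\def\N{{\mathcal N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ESL}{ESL}

\begin{document}
\title[The refined Katsura theorem]
{A short proof of the refined Katsura theorem on generalized Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rybakov determined the groups of order prime to $p$ that give generalized Kummer surfaces over a given perfect field of characteristic $p>2$. We give a short proof of his theorem. All three arithmetic restrictions in it follow from the action of the single endomorphism $g+g^{-1}$ on the tangent space.
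\end{abstract}

\maketitle

\section{Introduction}
Fix a perfect field $k$ of characteristic $p>2$, with algebraic closure $\kk$. By an action of a finite group $G$ on an abelian surface $A$ over $k$ we mean a homomorphism $G\to\End(A)^*$, where $\End(A)$ is the ring of endomorphisms defined over $k$. A $K3$ surface birational to such a quotient $A/G$ is called a \emph{generalized Kummer surface}. The basic problem is to decide which groups occur over a given field.

\begin{deff}
An action of $G$ on $A$ is \emph{tame} if $p$ does not divide $|G|$. It is \emph{symplectic} if every $g\in G$ acts with determinant $1$ on the tangent space $T_0(A)$.
\end{deff}

The subject begins with Katsura, who gave a criterion for $A/G$ to be birational to a $K3$ surface~\cite[Theorem 2.4]{Ka}. He also showed that for $p>5$ only the following groups can occur~\cite[Theorem 3.7]{Ka}. We call them \emph{the Katsura list}:
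\begin{itemize}
\item the cyclic groups $C_m$ with $m\in\{2,3,4,5,6,8,10,12\}$;
\item the binary dihedral groups $Q_8$, $Q_{12}$, $Q_{16}$, $Q_{20}$, $Q_{24}$;
\item the binary tetrahedral, octahedral, and icosahedral groups $\SL_2(\FF_3)$, $\ESL_2(\FF_3)$, and $\SL_2(\FF_5)$.
\end{itemize}
Rybakov found how the answer depends on $p$ and $k$. Our purpose is to reprove his result.

\begin{thm}\cite[Theorem 1.6]{Ry}\label{main}
Let $G$ be a finite group of order prime to $p$. Then $G$ acts faithfully on some abelian surface $A$ over $k$ with $A/G$ birational to a $K3$ surface if and only if $G$ is on the Katsura list and one of the following holds:
\begin{enumerate}
\item $G$ is one of $C_2$, $C_3$, $C_4$, $C_6$, $Q_8$, $Q_{12}$, $\SL_2(\FF_3)$;
\item $G$ has an element of order $n\in\{5,8,12\}$, the field $k$ contains $\FF_{p^2}$, and $p\not\equiv\pm1\pmod n$.
\end{enumerate}
In case $(2)$ every such surface $A$ is supersingular.
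\end{thm}

Each of the nine groups of the list not named in $(1)$ has an element of order $n$ for exactly one $n\in\{5,8,12\}$. Groups of order divisible by $p$ were recently treated over algebraically closed fields by Gonzalez-Hernandez~\cite{GH}, who quotes the tame case from~\cite{Ry}.

In~\cite{Ry} the three restrictions in case $(2)$ have three different proofs. Supersingularity is deduced from a count of the singularities of $A/G$, which forces Picard number $22$. The inclusion $\FF_{p^2}\subset k$ is obtained by specializing to a finite field and using the classification of Weil polynomials of abelian surfaces. The congruence comes from calculations with bases of Dieudonn\'e modules.

Here is the plan of our proof. Section~\ref{prelim} states the classical facts that we use. In Section~\ref{sympl_sec} we replace the three arguments above by one. If $g$ is symplectic of order $n\in\{5,8,12\}$, then the real quadratic ring $R=\ZZ[g+g^{-1}]$ acts on $T_0(A)$ by scalars. We show that the resulting map
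\[R/pR\to k\]
is injective. Hence $p$ is inert in $R$ and $\FF_{p^2}\subset k$. The same fact forces the differential of the Verschiebung to vanish, so $A$ is supersingular. The action of a totally real order on the tangent space is a familiar invariant of Hilbert--Blumenthal abelian varieties, usually studied through Dieudonn\'e modules; see~\cite{Yu}. Our argument uses an invariant ample line bundle instead.

Section~\ref{sing_sec} proves the tame case of Katsura's criterion, without counting singular points. In Section~\ref{main_sec} we construct the actions. The idea of embedding a quaternion algebra in $\End^\circ(E^2)$, and the choice of the elliptic curves $E$, are taken from~\cite[Section 6]{Ry}. The simplification is to enlarge every cyclic group to a binary dihedral one. Schur's lemma then makes all the actions symplectic at once, and no Dieudonn\'e lattice has to be adjusted. We also do not need the equivalence of categories or the computer calculation of group algebras in~\cite[Sections 3 and 4]{Ry}. No result of~\cite{Ka} or~\cite{Ry} is assumed.

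\section{Preliminaries}\label{prelim}
\subsection{Notation}
\begin{align*}
\End^\circ(A):&\ \text{the algebra }\End(A)\otimes\QQ;\\
d\alpha:&\ \text{the differential at the origin of a homomorphism }\alpha;\\
\zeta_n,\ \Phi_n:&\ \text{the number }e^{2\pi i/n}\text{ and its minimal polynomial};\\
K_n:&\ \text{the field }\QQ(\zeta_n+\zeta_n^{-1});\\
\HH_\ell:&\ \text{the quaternion algebra over }\QQ\text{ ramified exactly at }\ell\text{ and }\infty.
\end{align*}
For $n=5,8,12$ the field $K_n$ is $\QQ(\sqrt5)$, $\QQ(\sqrt2)$, $\QQ(\sqrt3)$ respectively. It has discriminant $n$ and ring of integers $\ZZ[\zeta_n+\zeta_n^{-1}]$. A prime $\ell$ splits in $K_n$ if and only if $\ell\equiv\pm1\pmod n$.

\subsection{Quaternion algebras and finite groups}
A quaternion algebra over a number field is determined by its local invariants, and an extension of scalars multiplies each invariant by the local degree~\cite[Sections 31 and 32]{MO}.

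\begin{lemma}\label{quat}
Let $L$ be a quadratic field, and let $\ell$ be a prime that does not split in $L$. If $L$ is imaginary, then $\HH_\ell\otimes L\cong M(2,L)$. If $L$ is real, then $\HH_\ell\otimes L$ is, up to isomorphism, the same for all such $\ell$.
\end{lemma}
\begin{proof}
The local degree of $L$ at $\ell$ is $2$. So $\HH_\ell\otimes L$ is ramified at the real places of $L$ and nowhere else.
\end{proof}

\begin{thm}[Dickson]\cite[Chapter 3, Theorem 6.17]{Su}\label{Dickson}
A finite subgroup of $\SL_2(\kk)$ of order prime to $p$ is cyclic, binary dihedral, or isomorphic to one of $\SL_2(\FF_3)$, $\ESL_2(\FF_3)$, $\SL_2(\FF_5)$.
\end{thm}

The non-abelian groups of the Katsura list have classical models as groups of Hamilton quaternions of norm $1$; see~\cite[Chapter 3]{CS}. Inside $\RR[i,j]$ we have $\HH_2=\QQ[i,j]$, $\HH_3=\QQ[\sqrt3\,i,j]$, and $\HH_2\otimes K_n=K_n[i,j]$. Put $w=(1+i+j+ij)/2$ and $\gamma=(1+\sqrt5)/2$. The following table gives generators of each group and a quaternion algebra $\HH$ containing it.
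\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
G&\text{generators}&\HH\\
\hline
Q_8& i,\ j&\HH_2\\
\SL_2(\FF_3)& i,\ w&\HH_2\\
Q_{12}& (1+\sqrt3\,i)/2,\ j&\HH_3\\
\hline
Q_{16}& (1+i)/\sqrt2,\ j&\HH_2\otimes K_8\\
\ESL_2(\FF_3)& (1+i)/\sqrt2,\ w&\HH_2\otimes K_8\\
Q_{24}& (\sqrt3+i)/2,\ j&\HH_2\otimes K_{12}\\
\SL_2(\FF_5)& (\gamma+\gamma^{-1}i+j)/2,\ w&\HH_2\otimes K_5\\
Q_{20}&\text{(a subgroup of }\SL_2(\FF_5)\text{)}&\HH_2\otimes K_5\\
\hline
\end{array}
\end{equation}
In the last row, $Q_{20}$ is the group of upper triangular matrices in $\SL_2(\FF_5)$.

\subsection{Abelian varieties}
Let $A$ be an abelian surface and $B$ an abelian variety. We use the following standard facts; see~\cite[Sections 8, 13--15, and 19]{Mum}.

\begin{enumerate}
\item[(A1)] The group $\Hom(A,B)$ is free of finite rank. Every element of $\End(A)$ is a root of a monic polynomial of degree $4$ over $\ZZ$.
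\item[(A2)] The map $d:\End(A)\to\End_k(T_0(A))$ is a ring homomorphism. If $d\alpha$ is invertible, then $\alpha$ is an isogeny, and hence a unit of $\End^\circ(A)$.
\item[(A3)] A line bundle $\N$ on $A$ defines a homomorphism $\varphi_\N:A\to A^\vee$, which is additive in $\N$ and is an isogeny if $\N$ is ample. For $\alpha\in\End(A)$ we have $\varphi_{\alpha^*\N}=\alpha^\vee\varphi_\N\alpha$. The dual $\alpha^\vee$ is additive in $\alpha$, and so is the action of $\alpha$ on $H^1(A,\OO_A)=T_0(A^\vee)$.
\item[(A4)] The relative Frobenius $F_A:A\to A^{(p)}$ and the Verschiebung $V:A^{(p)}\to A$ have degree $p^2$. They satisfy $VF_A=p$, and $V\alpha^{(p)}=\alpha V$ for $\alpha\in\End(A)$. A homomorphism $A\to B$ with zero differential factors through $F_A$.
\end{enumerate}

Since $k$ is perfect, $F_A$ differs from the absolute Frobenius by an isomorphism of schemes. The absolute Frobenius pulls every line bundle back to its $p$-th power. Thus (A4) implies:
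\begin{enumerate}
\item[(A5)] If $\alpha\in\End(A)$ and $d\alpha=0$, then for every line bundle $\N$ on $A$ the bundle $\alpha^*\N$ is a $p$-th power.
\end{enumerate}

The surface $A$ is \emph{supersingular} if its Dieudonn\'e module $M$ is pure of slope $1/2$. By the definition of slopes, this holds if $F^2M=pM$.

\begin{thm}[Deuring]\cite[Theorem 4.1]{Wa}\label{Deuring}
If $a\in\ZZ$ is prime to $p$ and $a^2<4p$, then there is an elliptic curve $E$ over $\FF_p$ with $\End^\circ(E)\cong\QQ[x]/(x^2-ax+p)$. There is also an elliptic curve $E$ over $\FF_{p^2}$ with $\End^\circ(E)\cong\HH_p$.
\end{thm}

\section{Symplectic actions on abelian surfaces}\label{sympl_sec}
In this section we derive the restrictions on $G$, $p$, $k$, and $A$. Here $A$ is any abelian surface over $k$.

\begin{lemma}\label{cyclo}
Let $g\in\End(A)^*$ have finite order $n$ prime to $p$, and suppose that $\det dg=1$. Then the eigenvalues of $dg$ are primitive $n$-th roots of unity, $\Phi_n(g)=0$, and $n\in\{1,2,3,4,5,6,8,10,12\}$.
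\end{lemma}
\begin{proof}
The two eigenvalues of $dg$ are inverse to each other, so they have the same order $m$, which divides $n$. Write $x^n-1=\Phi_m(x)\Psi(x)$ in $\ZZ[x]$. Since $x^n-1$ is separable modulo $p$, neither eigenvalue is a root of $\Psi$. By (A2), $\Psi(g)$ is a unit of $\End^\circ(A)$. Hence $\Phi_m(g)=0$, so $g^m=1$ and $m=n$. Thus $\Phi_n$ is the minimal polynomial of $g$, and $\deg\Phi_n\leq4$ by (A1). This gives the listed values of $n$.
\end{proof}

\begin{corollary}\label{list}
If $G$ acts faithfully and tamely on $A$, then it acts faithfully on $T_0(A)$. If in addition the action is symplectic and $G\neq1$, then $G$ is on the Katsura list.
\end{corollary}
\begin{proof}
If $dg=1$, then Lemma~\ref{cyclo} applies to $g$ and gives $g=1$. So in the symplectic case $G$ embeds in $\SL_2(k)$, and Theorem~\ref{Dickson} applies. The group $Q_{4m}$ has an element of order $2m$, so the orders allowed by Lemma~\ref{cyclo} leave only the groups of the list.
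\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $g\in\End(A)^*$ have order $n\in\{5,8,12\}$ prime to $p$, and suppose that $\det dg=1$. Then $\FF_{p^2}\subset k$, $p\not\equiv\pm1\pmod n$, and $A$ is supersingular.
\end{prop}
\begin{proof}
Put $t=g+g^{-1}$ and $R=\ZZ[t]\subset\End(A)$. Since $\Phi_n(g)=0$, the ring $R$ is isomorphic to the ring of integers of $K_n$. Since $\det dg=1$, the Cayley--Hamilton theorem shows that $dt$ is the scalar $\tau=\Tr dg\in k$. Therefore $d$ restricts to a ring homomorphism $R\to k$. We claim that
\begin{equation}\label{kernel}
\ker(d:R\to k)=pR.
\end{equation}

Choose an ample line bundle $\N$ with $g^*\N\cong\N$, for instance the product of the pullbacks of any ample bundle by $1,g,\dots,g^{n-1}$. The isogeny $\lambda=\varphi_\N$ satisfies $g^\vee\lambda g=\lambda$. Hence $(g^{\pm1})^\vee\lambda=\lambda g^{\mp1}$. Adding these two equalities gives $t^\vee\lambda=\lambda t$, and so $\alpha^\vee\lambda=\lambda\alpha$ for all $\alpha\in R$.

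Now let $\alpha\in R$ and $d\alpha=0$. Applying (A5) $m$ times, we see that $(\alpha^m)^*\N$ is a $p^m$-th power. Consequently
\[\lambda\alpha^{2m}=(\alpha^m)^\vee\lambda\alpha^m=\varphi_{(\alpha^m)^*\N}\in p^m\Hom(A,A^\vee)\quad\text{for all }m\geq0.\]
Thus all powers of $\alpha^2/p\in R\otimes\QQ$ lie in the finitely generated subgroup $\lambda^{-1}\Hom(A,A^\vee)$ of $\End^\circ(A)$. It follows that $\alpha^2/p$ is an algebraic integer, that is, $\alpha^2\in pR$. As $p$ does not divide the discriminant $n$, the ring $R/pR$ is reduced, and $\alpha\in pR$. This proves~\eqref{kernel}.

By~\eqref{kernel}, $R/pR$ is isomorphic to the subfield $\FF_p[\tau]$ of $k$, which therefore has $p^2$ elements. So $\FF_{p^2}\subset k$, and $p$ is inert in $K_n$, which means that $p\not\equiv\pm1\pmod n$.

We also get $\tau^p\neq\tau$. Differentiating $Vt^{(p)}=tV$ gives $\tau^p\,dV=\tau\,dV$, so $dV=0$. By (A4), $V=uF_{A^{(p)}}$ for some homomorphism $u$, and a comparison of degrees shows that $u$ is an isomorphism. Hence $p=uF_{A^{(p)}}F_A$. On the Dieudonn\'e module this reads $pM=F^2M$, so $A$ is supersingular.
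\end{proof}

\section{The quotient $A/G$}\label{sing_sec}
We now prove the tame case of Katsura's criterion~\cite[Theorem 2.4]{Ka}. Two standard facts about surfaces over $\kk$ are needed. First, the quotient of the plane by a non-trivial finite subgroup of $\SL_2(\kk)$ of order prime to $p$ has a rational double point at the origin~\cite[Section 11]{LMM}. Second, if a normal surface $Y$ has only rational double points and $\rho:X\to Y$ is its minimal resolution, then $R\rho_*\OO_X=\OO_Y$, the sheaf $\omega_Y$ is invertible, and $\omega_X=\rho^*\omega_Y$~\cite[Chapters 3 and 4]{Ba}.

\begin{prop}\label{K3}
Let $G$ act faithfully and tamely on an abelian surface $A$ over $k$. Then $A/G$ is birational to a $K3$ surface if and only if $G\neq1$ and the action is symplectic. In this case the minimal resolution of $A/G$ is a $K3$ surface over $k$.
\end{prop}
\begin{proof}
Since $k$ is perfect, the quotient and its minimal resolution commute with base change to $\kk$. So we may assume that $k=\kk$. The space of regular $2$-forms on $A$ is the dual of $\wedge^2T_0(A)$. Thus the action is symplectic if and only if $A$ has a non-zero $G$-invariant regular $2$-form.

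Suppose that $A/G$ is birational to a $K3$ surface $X$. The rational map $A\dashrightarrow X$ is dominant, separable, and defined outside a finite set. A non-zero regular $2$-form on $X$ therefore pulls back to a non-zero $G$-invariant regular $2$-form on $A$. Also $G\neq1$, because the birational invariant $h^1(\OO)$ is $2$ for $A$ and $0$ for $X$.

Conversely, suppose that $G\neq1$ acts symplectically, and let $X$ be the minimal resolution of $Y=A/G$. By Lemma~\ref{cyclo} and (A2), $g-1$ is an isogeny for every $g\neq1$. So the action is free outside a finite set. Translation by a point $x$ commutes with the stabilizer of $x$, so this stabilizer acts on $T_x(A)$ as a subgroup of $\SL_2(k)$. Its action on the completed local ring can be linearized, because its order is prime to $p$. Hence $Y$ has only rational double points.

The invariant $2$-form descends to a generator of $\omega_Y$ outside a finite set. As $Y$ is normal, $\omega_Y$ is trivial, and so is $\omega_X$. Further, since the action is tame,
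\[H^1(X,\OO_X)=H^1(Y,\OO_Y)=H^1(A,\OO_A)^G.\]
Take $g\in G$ of order $n>1$. Since $g-1$ is an isogeny, $1+g+\dots+g^{n-1}=0$ in $\End(A)$. By (A3), this sum acts on $H^1(A,\OO_A)^G$ as multiplication by $n\in k^*$. So $H^1(X,\OO_X)=0$, and $X$ is a $K3$ surface.
\end{proof}

\section{The refined Katsura theorem}\label{main_sec}
It remains to construct the actions.

\begin{thm}\label{exist}
Let $G$ be a group of the Katsura list of order prime to $p$. Then $G$ has a faithful symplectic action on an abelian surface
\begin{enumerate}
\item over $\FF_p$, if $G$ is one of $C_2$, $C_3$, $C_4$, $C_6$, $Q_8$, $Q_{12}$, $\SL_2(\FF_3)$;
\item over $\FF_{p^2}$, if $G$ has an element of order $n\in\{5,8,12\}$ and $p\not\equiv\pm1\pmod n$.
\end{enumerate}
\end{thm}

Both parts rest on the following lemma. Its first step is a standard way to enlarge an endomorphism ring by an isogeny; compare~\cite[Section 1.7.4]{CCO}.

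\begin{lemma}\label{construct}
Let $\HH$ be a quaternion algebra over a number field. Let $G\subset\HH^*$ be a finite non-abelian group of order prime to $p$, whose elements have reduced norm $1$. Suppose that $\HH$ is a $\QQ$-subalgebra of $\End^\circ(B)$ for an abelian surface $B$ over $k$. Then $G$ has a faithful symplectic action on an abelian surface over $k$ isogenous to $B$.
\end{lemma}
\begin{proof}
Choose an integer $N>0$ with $NG\subset\End(B)$, and consider
\[\iota=(Nh)_{h\in G}:B\to\prod_{h\in G}B.\]
The kernel of $\iota$ is finite, so $\iota$ is an isogeny onto an abelian surface $A$ over $k$. Let $g\in G$ act on the product by the permutation $\sigma_g:(x_h)_h\mapsto(x_{hg})_h$. Then $\sigma_g\circ\iota\circ N=\iota\circ(Ng)$. Hence $\sigma_g$ preserves $A$ and restricts to $\iota g\iota^{-1}$ on it. Identifying $\End^\circ(B)$ with $\End^\circ(A)$ by means of $\iota$, we obtain $G\subset\End(A)^*$.

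By Corollary~\ref{list}, the representation of $G$ on $T_0(A)\otimes\kk$ is faithful. It is irreducible, since otherwise it would be a sum of two characters by Maschke's theorem, and $G$ would be abelian. For $g\in G$ the endomorphism $g+g^{-1}$ is the reduced trace of $g$, so it commutes with $G$. By Schur's lemma its differential is a scalar $\tau$, and
\[(dg)^2-\tau\,dg+1=0.\]
If $g$ is not central in $G$, then $dg$ is not a scalar. Its characteristic polynomial is then $x^2-\tau x+1$, so $\det dg=1$. A non-abelian group is generated by its non-central elements, so the action is symplectic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
A faithful symplectic action restricts to one of any subgroup, and we have inclusions
\begin{gather*}
C_2\subset C_4\subset Q_8,\qquad C_3\subset C_6\subset Q_{12},\\
C_5\subset C_{10}\subset Q_{20},\qquad C_8\subset Q_{16},\qquad C_{12}\subset Q_{24}.
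\end{gather*}
All the indices are powers of $2$, so the larger group still has order prime to $p$. It falls under the same case of the theorem, with the same $n$. We may therefore assume that $G$ is non-abelian. Let $\HH\supset G$ be the algebra given in~\eqref{table}. By Lemma~\ref{construct}, it suffices to embed $\HH$ in $\End^\circ(E^2)$ for an elliptic curve $E$ over the required field.

In case $(1)$ we have $\HH=\HH_\ell$ with $\ell\in\{2,3\}$ and $\ell\neq p$. Put $a=3$ if $p\equiv1\pmod3$, and $a=1$ otherwise. Theorem~\ref{Deuring} gives a curve $E$ over $\FF_p$ whose endomorphism algebra is the imaginary quadratic field $L=\QQ[x]/(x^2-ax+p)$. Modulo $2$ this polynomial is $x^2+x+1$. If $p\neq3$, then modulo $3$ it is $x^2+1$ or $x^2-x-1$. These reductions are irreducible, so $\ell$ is inert in $L$. By Lemma~\ref{quat},
\[\HH\subset\HH_\ell\otimes L\cong M(2,L)=\End^\circ(E^2).\]

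In case $(2)$ we have $\HH=\HH_2\otimes K_n$, and neither $2$ nor $p$ splits in $K_n$. Take $E$ over $\FF_{p^2}$ with $\End^\circ(E)\cong\HH_p$. Lemma~\ref{quat} and the regular representation $K_n\subset M(2,\QQ)$ give
\[\HH\cong\HH_p\otimes K_n\subset\HH_p\otimes M(2,\QQ)\cong\End^\circ(E^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ acts faithfully on $A$ and that $A/G$ is birational to a $K3$ surface. By Proposition~\ref{K3}, $G\neq1$ and the action is symplectic. By Corollary~\ref{list}, $G$ is on the Katsura list. If $G$ is not named in $(1)$, then it has an element of order $n\in\{5,8,12\}$. Proposition~\ref{key} then shows that $(2)$ holds and that $A$ is supersingular.

Conversely, let $G$ be a group of the list that satisfies $(1)$ or $(2)$. Theorem~\ref{exist} gives a faithful symplectic action of $G$ on an abelian surface over a subfield of $k$. After base change to $k$, the quotient is birational to a $K3$ surface by Proposition~\ref{K3}.
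\end{proof}

\end{document}
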